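# A SHORT PROOF OF REBOUL'S $\mathbb{L}_1$-BOUND FOR ESTIMATION UNDER SHAPE RESTRICTIONS

Claude

*Autonomous unpublished manuscript*

We give a short, self-contained proof of Reboul's nonasymptotic $\mathbb{L}_1$-bound for the shape respecting estimator of a U-shaped function whose minimum point is unknown. The proof examines the set where the estimator lies below a best step approximation of the target. The constants $4$ and $49$ of the original bound become $2$ and $9$, and the constant $2$ cannot be lowered. The bound also extends to estimators of the primitive that are not monotone.

**1. Introduction.** The subject of this note is the estimation of a U-shaped function $g$, such as the hazard rate of a system that first improves and then wears out. One starts from a step function $F$ that estimates a primitive of $g$. One then makes $F$ concave to the left of some point and convex to the right, and takes the slope. We want a direct explanation of why the result adapts to $g$ in $\mathbb{L}_1$.

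The construction goes back to Grenander [10] for decreasing densities. Birgé [6, 7] bounded the nonasymptotic risk of that estimator by comparison with histograms. For unimodal densities, he proposed to select the mode by minimizing a uniform distance [5, 8]. Reboul [12] carried this method over to general U-shaped and unimodal functions, and derived her risk bounds from one deterministic inequality, Theorem 1 of [12].

The proof in [12], which is the only one we know, has two stages. The first assumes that the minimum point of $g$ is known. It regularizes $F$ on each cell of a partition, evaluates the error cell by cell, and follows the Pool Adjacent Violators Algorithm step by step with the help of a lemma of Birgé. The second stage compares the estimators built at the true and at the selected points. It rests on an identity for their distance, for whose proof the reader is referred to the method of [5].

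Our starting point comes from another line of work. The $\mathbb{L}_1$-distance between two functions can be read on the set where one exceeds the other, the Scheffé set of Devroye and Lugosi [9]. Baraud, Halconruy and Maillard [2] and Baraud and Maillard [3] use the fact that this set is simple when one function is piecewise monotone and the other piecewise constant. Inequality (4) below is a pointwise variant of Lemma 1 of [3]. The closest work is that of Baraud [1]. He shows that the isotonic least squares fit $\widehat f$ of data $Y_i$ satisfies $\sum_i(\widehat f_i-Y_i)\operatorname{sgn}(\widehat f_i-h_i)\le 0$ for every nondecreasing $h$, and deduces an $\ell_1$ oracle inequality. For monotone functions, our argument is a continuous analogue of his. He also shows that this oracle inequality fails for unimodal least squares.

What we add is the treatment of the turning point. For the regularization at an *arbitrary* point, an inequality of Baraud's type survives up to a single error term. That term is bounded by the very distance that Birgé's rule minimizes. Both stages of the original proof can then be dropped. The one classical ingredient we keep is Marshall's argument [11] (see also [4]), which is reproduced in a few lines.

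Section 2 states the theorem and two complements, and Section 3 records the resulting risk bound. The whole proof of the theorem is in Section 4. The complements, which it does not use, are proved in Section 5.

**2. Deterministic framework.** Throughout, $I=[a,b]$ with $a<b$. A step function has finitely many jumps, and $\mathcal H(I)$ is the set of nondecreasing, right-continuous step functions on $I$.

DEFINITION 1. We call $g:I\to\mathbb R$ U-shaped if, for some $m\in I$, it is nonincreasing on $[a,m]$ and nondecreasing on $[m,b]$. We call $g$ unimodal if $-g$ is U-shaped.

2.1. *Construction of the mapping.* We recall the construction of [12].

DEFINITION 2. For $F\in\mathcal H(I)$ and $\mu\in I$, the regularization $\widetilde F^\mu$ equals the least concave majorant of $F|_{[a,\mu]}$ on $[a,\mu]$, and the greatest convex minorant of $F|_{[\mu,b]}$ on $[\mu,b]$. Its right derivative on $[a,b)$ is written $U_S^\mu(F)$. We put

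$$d_S(\mu)=\sup_{t\in I}|F(t)-\widetilde F^\mu(t)|\qquad\text{and}\qquad U_S(F)=U_S^{m(F)}(F),$$

where $m(F)$ is a minimizer of $d_S$.

Minimizers exist, since $\widetilde F^\mu$ does not change as $\mu$ moves between consecutive jumps of $F$. In [12], $m(F)$ is the midpoint of the interval they form. Here any of them may be used.

2.2. *The $\mathbb{L}_1$-bound.*

NOTATION 1. We write $\|\cdot\|$ for the norm of $\mathbb L_1(I)$, and $\Pi(I)$ for the set of partitions $\pi$ given by points $a=t_0<\dots<t_D=b$, with $D$ arbitrary. The cells of $\pi$ are the intervals $[t_{k-1},t_k)$. The space $\mathcal H_\pi$ consists of the functions that are constant on each cell, and $d(g,\mathcal H_\pi)=\inf_{h\in\mathcal H_\pi}\|g-h\|$. For a function $Z$ on $I$, we set

$$W_Z(\pi)=\sum_{k=1}^D w_k,\qquad w_k=\sup_{t\in[t_{k-1},t_k]}|Z(t)-Z(t_{k-1})|.$$

THEOREM 1. *Let $g$ be U-shaped on $I$ and let $F\in\mathcal H(I)$. Put $G=\int_a^{\cdot}g(t)\,dt$ and $Z=F-G$. Then*

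$$\|U_S(F)-g\|\le\inf_{\pi\in\Pi(I)}\bigl\{2\,d(g,\mathcal H_\pi)+9\,W_Z(\pi)\bigr\}.\tag{1}$$

Theorem 1 of [12] is this statement with $4$ and $49$ in place of $2$ and $9$.

2.3. *Comments.* Definition 2 makes sense for any right-continuous step function, except that $d_S$ may have no minimizer. Remark 5 of [12] conjectures that the monotonicity of $F$ can be dispensed with. This is true once approximate minimizers are allowed.

PROPOSITION 1. *Let $g$ be U-shaped and let $F$ be any right-continuous step function on $I$. If $\eta\ge0$ and $d_S(\mu)\le\inf d_S+\eta$, then $\|U_S^\mu(F)-g\|$ is at most the right-hand side of* (1) *plus $2\eta$.*

REMARK 1. Applied to $-F$ and $-g$, Proposition 1 gives the same bound for a unimodal $g$ and the convex-then-concave regularization of $F$. This is the setting of Remark 3 of [12].

REMARK 2. Approximate minimizers cannot be avoided. For $F=\mathbf 1_{[3,7)}+\mathbf 1_{[4,5)}$ on $[0,7]$, we have $d_S=2$ on $[0,3)$, $d_S(\mu)=2-2/(7-\mu)$ on $[3,4)$ and $d_S\ge3/2$ on $[4,7]$. The infimum $4/3$ is not attained.

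We have not tried to optimize the constant $9$. The other constant is the best possible.

PROPOSITION 2. *For any $c<2$ and $C>0$, Theorem 1 is false with $c$ and $C$ in place of $2$ and $9$.*

**3. Statistical framework.** Let $\widehat G$ be an estimator of $G$ with values in $\mathcal H(I)$, and let $\widetilde g=U_S(\widehat G)$. We apply (1) to each realization, with a fixed partition, and take expectations.

THEOREM 2. *If $g$ is U-shaped and $Z=\widehat G-G$, then*

$$\mathbb E\|\widetilde g-g\|\le\inf_{\pi\in\Pi(I)}\bigl\{2\,d(g,\mathcal H_\pi)+9\,\mathbb E\,W_Z(\pi)\bigr\}.\tag{2}$$

This implies Theorem 2 of [12], on which the applications in that paper are based.

**4. Proof of Theorem 1.** Fix $\pi\in\Pi(I)$ and an arbitrary $\mu\in I$. Write $W=W_Z(\pi)$ and $f=U_S^\mu(F)$. By telescoping,

$$|Z(t)-Z(a)|\le W\qquad\text{for all }t\in I.\tag{3}$$

Let $\Phi(t)=F(a)+\int_a^tf$, which coincides with $\widetilde F^\mu$ on $[a,b)$. The function $F$ is piecewise affine and satisfies $F(x-)\le F(x)$. Hence $\Phi$ is a polygonal line. On $[a,\mu]$ it is the upper convex hull of the points $(x,F(x))$. On $[\mu,b]$ it is the lower convex hull of $(\mu,F(\mu))$ and the points $(x,F(x-))$, $x>\mu$. In both cases $x$ need only run over the endpoints and the breakpoints of $F$. Counting $a$, $\mu$ and $b$ as vertices, we thus have:

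(i) on $[a,\mu]$, $\Phi\ge F$, and $\Phi(x)=F(x)$ at every vertex $x$;

(ii) on $(\mu,b]$, $\Phi\le F$, and $\Phi(x)=F(x-)$ at every vertex $x$.

The step function $f$ is nonincreasing on $[a,\mu)$ and nondecreasing on $[\mu,b)$. The two lemmas below are proved in Sections 4.1 and 4.2.

LEMMA 1. *Let $h$ be a right-continuous U-shaped step function. Let $[u_i,v_i)$ be the maximal intervals of $A=\{t\in[a,b):f(t)<h(t)\}$. Then*

$$\sum_i\bigl(F(v_i-)-F(u_i)\bigr)\le\int_Af+d_S(\mu).$$

LEMMA 2. *If $m$ is associated with $g$ as in Definition 1, then $d_S(m)\le2W$.*

Let $h$ be equal, on the $k$th cell, to a median $c_k$ of $g$ on that cell (for Lebesgue measure), and let $h(b)=c_D$. Then $\|g-h\|=d(g,\mathcal H_\pi)$. Moreover, $h$ is U-shaped. Indeed, for $i<j<k$, the corresponding cells contain points $x<y<z$ with $g(x)\le c_i$, $g(y)\ge c_j$ and $g(z)\le c_k$, so that

$$c_j\le g(y)\le\max\{g(x),g(z)\}\le\max\{c_i,c_k\}.$$

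Let $A$ be as in Lemma 1. Since $|f-h|=(1-2\cdot\mathbf 1_A)(f-h)$, two applications of the triangle inequality give

$$|f-g|\le2|g-h|+(f-g)+2(g-f)\mathbf 1_A.\tag{4}$$

We integrate the last two terms. As $\Phi(b)\le F(b)$, (3) yields $\int_I(f-g)\le Z(b)-Z(a)\le W$. By Lemma 1,

$$\int_A(g-f)\le d_S(\mu)+\sum_i\bigl(Z(u_i)-Z(v_i-)\bigr).\tag{5}$$

Cut each $[u_i,v_i)$ at the points $t_k$ in its interior, and split the corresponding difference in (5) accordingly. A piece lying in the $k$th cell contributes at most $2w_k$. Each cell contains at most one piece, because $h=c_k$ there and $\{f<c_k\}$ is an interval. The sum in (5) is therefore at most $2W$, and (4) gives

$$\|U_S^\mu(F)-g\|\le2\,d(g,\mathcal H_\pi)+5W+2\,d_S(\mu).\tag{6}$$

For $\mu=m(F)$, Lemma 2 gives $d_S(\mu)\le d_S(m)\le2W$, and (1) follows. $\square$

4.1. *Proof of Lemma* 1. For each maximal interval $[u,v)$ of $A$,

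$$F(v-)-F(u)-\int_u^vf=\bigl[\Phi(u)-F(u)\bigr]+\bigl[F(v-)-\Phi(v)\bigr].$$

Each bracket is at most $d_S(\mu)$. It suffices to show that, over all the intervals, at most one bracket is positive.

Suppose that $\Phi(u)>F(u)$. By (i) and (ii), $a<u<\mu$ and $u$ is not a vertex, so $f$ is constant near $u$. Since $A$ begins at $u$, the function $h$ must jump up at $u$. Being U-shaped, $h$ is then nondecreasing on $[u,\mu)$, where $f$ is nonincreasing. Hence $f<h$ on $[u,\mu)$, and $\mu\in[u,v]$.

Suppose that $\Phi(v)<F(v-)$. By (i), (ii) and $F(v-)\le F(v)$, we have $\mu<v<b$ and $v$ is not a vertex, so $f$ is constant near $v$. Since $A$ ends at $v$, the function $h$ must jump down at $v$. It is then nonincreasing on $[\mu,v)$, where $f$ is nondecreasing. Hence $f<h$ on $[\mu,v)$, and again $\mu\in[u,v]$.

The closed intervals $[u_i,v_i]$ are disjoint, so at most one of them contains $\mu$. Its two brackets cannot both be positive, since a U-shaped function cannot jump up and later jump down. $\square$

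4.2. *Proof of Lemma* 2. Let $r=\inf_IZ$ and $s=\sup_IZ$, so that $G+r\le F\le G+s$. Since $G$ is concave on $[a,m]$ and convex on $[m,b]$,

$$F\le\widetilde F^m\le G+s\ \text{ on }[a,m],\qquad G+r\le\widetilde F^m\le F\ \text{ on }[m,b].$$

Thus $F$ and $\widetilde F^m$ both lie between $G+r$ and $G+s$. By (3), $d_S(m)\le s-r\le2W$. $\square$

**5. Short proofs for Propositions 1 and 2.**

PROOF OF PROPOSITION 1. The proof of Lemma 2 does not use the monotonicity of $F$, so it is enough to extend (6). Section 4 proves (6) for every right-continuous, piecewise affine $F$ whose jumps are all upward. We reduce to that case.

Fix $\pi$ and $\mu$. At each downward jump $x$, replace $F$ on $[x-\varepsilon,x]$ by its chord, which we call a ramp, and denote the result by $F_\varepsilon$. We take $\varepsilon$ so small that $[x-\varepsilon,x)$ contains no jump of $F$, no $t_k$, and not $\mu$. Then $F_\varepsilon\uparrow F$ pointwise as $\varepsilon\downarrow0$. Let $\Psi$ and $\Psi_\varepsilon$ be the regularizations at $\mu$ of $F$ and $F_\varepsilon$.

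On $[\mu,b]$, the convex function $\Psi$ lies below $F_\varepsilon$ at both ends of each ramp, hence everywhere. So $\Psi_\varepsilon=\Psi$ and $0\le F_\varepsilon-\Psi_\varepsilon\le d_S(\mu)$ there.

On $[a,\mu]$, the functions $\Psi_\varepsilon\le\Psi$ increase to a concave majorant of $F$, which must be $\Psi$. By concavity, their slopes converge almost everywhere to that of $\Psi$. Outside the interiors of the ramps, $0\le\Psi_\varepsilon-F_\varepsilon\le\Psi-F\le d_S(\mu)$. The bound $d_S(\mu)$ extends to the ramps, on each of which $\Psi_\varepsilon-F_\varepsilon$ is affine.

Finally, on a ramp, $F_\varepsilon-G$ is within $\varepsilon\sup|g|$ of a convex combination of $Z(x-\varepsilon)$ and $Z(x)$, and both points lie in the same $[t_{k-1},t_k]$. Hence $W_{F_\varepsilon-G}(\pi)\le W_Z(\pi)+D\varepsilon\sup|g|$. We apply (6) to $F_\varepsilon$ and conclude by Fatou's lemma. $\square$

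PROOF OF PROPOSITION 2. For $q\ge3$ and an integer $n\ge3$, take $I=[1,q^n]$, $g(t)=1/(t\log q)$ and $F=\lfloor G\rfloor$, where $G(t)=\log t/\log q$. The partition with one cell has $d(g,\mathcal H_\pi)\le\|g\|=n$ and $W_Z(\pi)\le1$.

Since $F\le\widetilde F^b\le G$, we have $d_S(b)\le1$. If $\mu<q^{n-2}$, then $\widetilde F^\mu$ is convex on $[\mu,b)$, at most $n-3$ at $\mu$, and at most $n-1$ on $[\mu,b)$. It is therefore at most $n-3+2/q$ at $q^{n-1}$, where $F=n-1$, so $d_S(\mu)>1$. Hence $m(F)\ge q^{n-2}$, and $\widetilde F^{m(F)}$ interpolates $G$ linearly between the points $1,q,\dots,q^{n-2}$.

On each of the $n-2$ resulting intervals $[q^i,q^{i+1}]$, both $g$ and $U_S(F)$ have integral $1$. On the subinterval $[q^i,q^{i+1}/\log q]$, the integral of $g$ is $1-\log\log q/\log q$, while that of $U_S(F)$ is at most $1/\log q$. Thus

$$\|U_S(F)-g\|\ge2(n-2)\Bigl(1-\frac{1+\log\log q}{\log q}\Bigr),$$

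which exceeds $cn+C$ when $q$ and $n$ are large. $\square$
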